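\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Ric}{{\mathrm{Ric}}}
\newcommand{\Hess}{{\mathrm{Hess}}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[Positively curved generalized Ricci solitons on $\R^3$]
{A short construction of positively curved generalized Ricci solitons with SO(3)-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Podest\`a and Raffero that $\R^3$ carries a one-parameter family of
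complete, positively curved, $\SO(3)$-invariant steady gradient generalized Ricci solitons.
Taking the sectional curvatures as unknowns, we show that the lower bound $\sec\geq\frac16|H|^2$ propagates outwards from the origin.
The argument also enlarges the range of parameters for which the curvature is known to be positive.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

A Riemannian metric $g$ and a closed $3$-form $H$ on an oriented manifold form a {\em steady gradient generalized Ricci soliton},
with potential $f$, if
\begin{equation}\label{GRS}
\Ric_g+\Hess_g f=\tfrac14\,\cH_{g,H},\qquad \Delta_gH=-\mathcal L_{\nabla f}H .
\end{equation}
In these equations $\Delta_g=d\delta_g+\delta_gd$, and $\cH_{g,H}(X,Y)=\sum_{i,j}H(X,e_i,e_j)H(Y,e_i,e_j)$ in an orthonormal frame.
We call such a pair a {\em soliton} for short.
Solitons move by diffeomorphisms under the generalized Ricci flow, which originates in string theory \cite{CFMP}
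and is treated at length in \cite{GFS}.

\smallskip

For $H=0$, Bryant \cite{Bryant} found a complete, rotationally invariant, positively curved soliton on $\R^3$.
Garcia-Fern\'andez and Streets \cite[Question 4.32]{GFS} asked for an analogue with $H\neq0$,
and Podest\`a and Raffero \cite{PR} answered with the following result.

\begin{mtheorem}
On $\R^3$ there is a family $(g_\ell,H_\ell)$, $\ell\in\R$, of $\SO(3)$-invariant steady gradient generalized Ricci solitons, with $H_\ell$
nowhere zero, whose metrics are complete, have positive sectional curvature and are pairwise non-isometric.
\end{mtheorem}

Normalize the soliton by $|H|^2_g=12$ at the origin, and let $\kappa$ be the sectional curvature there ($\kappa=-q$ in the notation of \cite{PR}).
The proof in \cite{PR} covers $\kappa>\frac{35}{12}$. It obtains local solutions from formal power series and a theorem of Malgrange.
It then combines a conservation law, an integral estimate for the product of $e^f$ and the warping function, and a chain of barrier arguments.
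Starting from the same local solutions, Cochran and Womack \cite{CW} recently gave a short proof of completeness for all $\kappa\geq\frac56$
and classified the complete $\SO(3)$-invariant solitons. Their classification does not address the sign of the curvature,
which is the delicate part of \cite{PR}.

In this article we prove the Main Theorem, for all $\kappa\geq2$, from a single first order system.
Beyond elementary ODE theory, we use only the standard curvature formulas for a warped product.

\smallskip

The plan is as follows. Let $s=|x|^2$ on $\R^3$, and let a dot denote $d/ds$. Given functions $f$ and $L$ of $s$, put
\[
w\coloneqq e^{2f},\qquad y\coloneqq 1-sL,
\]
and, on a ball where $y>0$, define
\begin{equation}\label{Ansatz}
g=|dx|^2+\frac{L}{y}\,(x\cdot dx)^2,\qquad H=\sqrt2\,e^f\vol_g .
\end{equation}
These tensors are $\SO(3)$-invariant. They are smooth, also at the origin, whenever $f$ and $L$ are smooth in $s$.
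In Section \ref{SecEq} we reduce \eqref{GRS} to the system
\begin{equation}\label{Sys}
\dot f=\frac{w-K-L}{2y},\qquad
\dot L=\frac{K-L}{s},\qquad
\dot K=\frac{L-K}{2s}+\dot f\,(K+2w).
\end{equation}

\begin{proposition}\label{PropEq}
Let $f,K,L$ be smooth functions on $[0,S)$, with $y>0$, that solve \eqref{Sys} for $s>0$.
Then \eqref{Ansatz} is a soliton with potential $f$ on the ball $\{|x|^2<S\}$.
The radial planes have sectional curvature $K$, and the planes tangent to the orbits have sectional curvature $L$.
\end{proposition}

In Section \ref{SecLocal} we solve \eqref{Sys} near $s=0$ by Picard iteration.

\begin{proposition}\label{PropLocal}
For each $\kappa\in\R$, the system \eqref{Sys} has a real analytic solution near $s=0$ with $f(0)=0$ and $K(0)=L(0)=\kappa$.
\end{proposition}

Section \ref{SecGlobal} contains the key step. The inequality $K>0$ is hard to propagate on its own,
but the stronger inequalities $L>K$ and $K>2w$ propagate each other.
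Once $L>0$ for all $s$, the metric dominates the Euclidean one and is therefore complete.
The next theorem collects the conclusions.

\begin{theorem}\label{Thm}
For $\kappa\geq2$, the solution in Proposition \ref{PropLocal} extends to $[0,+\infty)$ with $y>0$,
and \eqref{Ansatz} is a complete soliton on $\R^3$. It has the following properties.
\begin{enumerate}[i)]
\item\label{i} Away from the origin, $0<\frac16|H|_g^2<K<L<\kappa$. At the origin, all sectional curvatures equal $\kappa$.
\item\label{ii} Distinct values of $\kappa$ give non-isometric metrics.
\item\label{iii} Write $g=dt^2+\phi(t)^2d\sigma^2$, where $t$ is the distance from the origin, and let $\alpha=\sqrt{6\kappa-5}$.
For $t>0$ we have $0<\phi'<1$, $\phi''<0$, $f<0$ and $f'<0$. As $t\to+\infty$,
\[
f\sim-\alpha t,\qquad \phi\sim\sqrt{2t/\alpha},
\]
and $H$ decays exponentially.
\end{enumerate}
\end{theorem}

The Main Theorem follows from the first assertion, \ref{i}) and \ref{ii}) on taking $\kappa=2+e^{\ell}$.
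Item \ref{iii}) is not needed for it. We prove it in Section \ref{SecInfinity} in order to recover the finer description in \cite[Thm.~1.3]{PR}.

\smallskip

Several ingredients come from earlier work. The form of $H$ and the equations \eqref{Rad}, \eqref{Tan} below are those of \cite{PR}.
The squared area radius was used as a coordinate for Ricci solitons by Bryant \cite{Bryant}; see also the appendix of \cite{Cho}.
The difference $L-K$ is a familiar quantity in rotationally symmetric Ricci flow \cite{AK},
and the iteration in Section \ref{SecLocal} is the classical one for singular equations of Briot--Bouquet type.
What appears to be new is the monotonicity formula \eqref{EqP} and its pairing with \eqref{EqQ}.

\medskip
\noindent{\bf Notation.}
A prime denotes $d/dt$, and $d\sigma^2$ is the metric of the unit sphere $S^2$.
As in \cite{PR}, $|H|_g^2=\sum_{i,j,k}H(e_i,e_j,e_k)^2$, so that $|H|^2_g=12w$ for the form in \eqref{Ansatz}.

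\section{Rotationally invariant solitons: a system for the curvatures}\label{SecEq}

\begin{proof}[Proof of Proposition \ref{PropEq}]
The form $H=\sqrt2\,e^f\vol_g$ has top degree, so it is closed. Moreover $\delta_gH=-\star d\star H=-\imath_{\nabla f}H$,
and applying $d$ gives the second equation in \eqref{GRS}. Since $\cH_{g,H}=4w\,g$, the first equation in \eqref{GRS} reads
\[
\Ric_g+\Hess_gf=w\,g .
\]
By continuity it suffices to verify this away from the origin. With $r=|x|$, we have
\[
g=\frac{dr^2}{y}+r^2d\sigma^2=dt^2+\phi(t)^2d\sigma^2,\qquad\text{where}\quad \phi=r,\quad \phi'=\sqrt y .
\]
Put $m\coloneqq\phi'/\phi>0$, so that $m^2=y/s$ and $\frac{d}{dt}=2sm\frac{d}{ds}$.
The tangential and radial sectional curvatures of this warped product are (see \cite[Ch.~4]{Pet})
\[
\frac{1-\phi'^2}{\phi^2}=L,\qquad -\frac{\phi''}{\phi}=-\dot y=L+s\dot L=K,
\]
where the last equality is the second equation in \eqref{Sys}.
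In the radial and tangential directions, $\Ric_g$ has eigenvalues $2K$ and $K+L$, while $\Hess_gf$ has eigenvalues $f''$ and $mf'$.
So we must prove
\begin{align}
2K+f''&=w,\label{Rad}\\
K+L+mf'&=w.\label{Tan}
\end{align}
As $mf'=2y\dot f$, equation \eqref{Tan} is the first equation in \eqref{Sys}.
We differentiate it, using $L'=2m(K-L)$, $m'=-K-m^2$ and $m^2f'=m(w-K-L)$:
\[
\begin{split}
0&=K'+2m(K-L)-Kf'-m(w-K-L)+mf''-2f'w\\
 &=\big[K'-m(L-K)-f'(K+2w)\big]+m\,(2K+f''-w).
\end{split}
\]
The vanishing of the square bracket is the third equation in \eqref{Sys}, multiplied by $2sm$. Hence \eqref{Rad} holds.
\end{proof}

Let $R\coloneqq4K+2L$ be the scalar curvature and let $Q\coloneqq L-K$. The last two equations in \eqref{Sys} are together equivalent to
\begin{align}
\dot R&=4\dot f\,(K+2w),\label{EqR}\\
\frac{d}{ds}\big(s^{3/2}Q\big)&=-s^{3/2}\dot f\,(K+2w).\label{EqQ}
\end{align}
Furthermore, the derivative of $e^{-f}K-2e^f$ is $e^{-f}\big(\dot K-\dot f(K+2w)\big)$. The third equation in \eqref{Sys} thus says that
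\begin{equation}\label{EqP}
\frac{d}{ds}\Big(e^{-f}(K-2w)\Big)=\frac{e^{-f}\,Q}{2s}.
\end{equation}

\section{Existence near the origin}\label{SecLocal}

\begin{proof}[Proof of Proposition \ref{PropLocal}]
Take $Y=(f,R,Q)$ as the unknown, so that $K=\frac16(R-2Q)$ and $L=\frac16(R+4Q)$. The initial value is $Y_0=(0,6\kappa,0)$.
The map
\[
G(s,Y)\coloneqq\frac{w-K-L}{2(1-sL)}\,\big(1,\ 4(K+2w),\ -(K+2w)\big)
\]
is holomorphic near $(0,Y_0)\in\mathbb C\times\mathbb C^3$ and real at real points.
By \eqref{EqR} and \eqref{EqQ}, the initial value problem is equivalent to the integral equation
\[
Y(s)=(TY)(s)\coloneqq Y_0+s\int_0^1\diag\big(1,1,\tau^{3/2}\big)\,G\big(\tau s,Y(\tau s)\big)\,d\tau .
\]
Choose $\delta,M>0$ such that, on the set $\{|s|\leq\delta,\ |Y-Y_0|\leq\delta\}$, the map $G$ is holomorphic, bounded by $M$
and $M$-Lipschitz in $Y$. Let $\epsilon=\min\{\delta,\delta/M,1/(2M)\}$.
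The holomorphic maps $Y$ on the disc $\{|s|<\epsilon\}$ that are real on the real axis and satisfy $|Y-Y_0|\leq\delta$
form a complete metric space in the uniform distance.
The operator $T$ maps this space to itself and has Lipschitz constant at most $\frac12$. Its fixed point is the required solution.
\end{proof}

\begin{remark}
The operator $T$ is also a contraction on the continuous maps from $[0,\epsilon)$ to the same ball, so the solution is unique among continuous ones.
Since the computation in Section \ref{SecEq} is reversible, our solitons coincide for $\kappa>\frac{35}{12}$ with those of \cite{PR}.
\end{remark}

\section{Positive curvature and completeness}\label{SecGlobal}

Fix $\kappa\geq2$. On the open set $\{s>0,\ sL<1\}$ the system \eqref{Sys} is a regular ODE.
We continue the local solution to its maximal interval $[0,S)$, on which $y>0$.

\begin{proposition}\label{PropPos}
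On $(0,S)$ we have $\dot f<0$ and $L>K>2w$.
\end{proposition}

\begin{proof}
The inequalities $K>0$ and $\dot f<0$ hold at $s=0$, where $K=\kappa$ and $\dot f=\frac12-\kappa$.
Suppose that they hold on $[0,b)$, for some $0<b<S$.
By \eqref{EqQ}, the function $s^{3/2}Q$ increases strictly from $0$, so $Q>0$ on $(0,b]$.
By \eqref{EqP}, the function $e^{-f}(K-2w)$ then increases strictly from $\kappa-2\geq0$. Thus
\[
L>K>2w\qquad\text{on }(0,b].
\]
In particular, $K>0$ and $2y\dot f=w-K-L<0$ at $b$ as well.
So there is no first point at which $K>0$ or $\dot f<0$ fails, and the above applies to every $b\in(0,S)$.
\end{proof}

Consequently $\dot L=-Q/s<0$, and on $(0,S)$ we have
\begin{equation}\label{Bounds}
0<2w<K<L<\kappa .
\end{equation}

\begin{proposition}\label{PropInf}
The solution is global, that is, $S=+\infty$.
\end{proposition}

\begin{proof}
Suppose that $S<+\infty$. Since $\dot y=-K<0$, the function $y$ decreases to a limit $y_S\geq0$ as $s\to S$.

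If $y_S>0$, then \eqref{Bounds} and \eqref{Sys} bound $K$, $L$ and $\dot f$, and hence $f$.
For $s\geq S/2$ the solution stays in a compact subset of $\{s>0,\ sL<1\}$, so it extends past $S$. This contradicts maximality.

If $y_S=0$, then $L$ decreases to $1/S$, so $2y\dot f=w-K-L<-L<-1/S$. By \eqref{EqR},
\[
\dot R<4\dot fK<-\frac{2K}{Sy}=\frac2S\,\frac{\dot y}{y}.
\]
Therefore $R\leq6\kappa+\frac2S\log y\to-\infty$, which contradicts $R>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}, except for \ref{iii})]
By Propositions \ref{PropEq} and \ref{PropInf}, the formulas \eqref{Ansatz} define a soliton on all of $\R^3$.
Since $L/y>0$, we have $g\geq|dx|^2$, so $g$ is complete.
The curvature operator has eigenvalues $K,K,L$, so every sectional curvature lies between $K$ and $L$.
As $2w=\frac16|H|_g^2$, item \ref{i}) follows from \eqref{Bounds} and $K(0)=L(0)=\kappa$.
It shows that $\kappa$ is the maximum of the sectional curvature of $g$. This is an isometry invariant, which gives \ref{ii}).
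\end{proof}

The Main Theorem is now proved.

\begin{remark}
The constant $2$ arises as follows. At a point where $K=aw$, the system \eqref{Sys} gives
\[
\frac{d}{ds}(K-aw)=\frac{Q}{2s}+(2-a)\,w\dot f .
\]
The last term has the unfavorable sign when $a<2$, in particular when $a=0$, and it disappears when $a=2$.
We do not claim that $\kappa\geq2$ is necessary for positive curvature.
\end{remark}

\section{Behavior at infinity}\label{SecInfinity}

\begin{proof}[Proof of Theorem \ref{Thm}, \ref{iii})]
The inequalities follow from $\phi'=\sqrt{1-sL}$, $\phi''=-K\phi$, $f(0)=0$ and Proposition \ref{PropPos}.
From \eqref{EqR} and \eqref{Rad} we recover the conservation law of \cite{PR}, in the form that also appears in \cite{CW}:
\[
\big(R+f'^2-5w\big)'=4f'(K+2w)+2f'(w-2K)-10f'w=0 .
\]
Evaluating at the origin gives $R+f'^2-5w=\alpha^2$.
As $t\to+\infty$ we have $s\to+\infty$, and $0<2w<K<L<1/s$ forces $R\to0$ and $w\to0$.
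Hence $f'\to-\alpha$ and $f\sim-\alpha t$.

In normal coordinates at the origin, $H$ is $\sqrt2\,e^f\phi^2/t^2$ times the Euclidean volume form.
Since $\phi\leq t$, this coefficient decays exponentially, and so do $|H|_g$ and $\phi^2w$.

Finally, $(\phi\phi')'=1-\phi^2(K+L)$, so \eqref{Tan} can be written as
\[
\big(e^{-f}\phi\phi'\big)'=e^{-f}\big(1-\phi^2w\big).
\]
As $e^{-f}\to+\infty$, l'H\^opital's rule gives
\[
\lim_{t\to+\infty}\phi\phi'=\lim_{t\to+\infty}\frac{(e^{-f}\phi\phi')'}{(e^{-f})'}=\lim_{t\to+\infty}\frac{1-\phi^2w}{-f'}=\frac1\alpha .
\]
Thus $\phi^2\sim2t/\alpha$.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Thm.~1.3]{PR}, the asymptotics of $\phi$ are printed with $|6q+5|=\alpha^2$ in place of $\alpha$.
The proof given there yields $\phi^2/t\to2/\alpha$, in agreement with ours.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AK}
S.~Angenent, D.~Knopf.
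\newblock An example of neckpinching for Ricci flow on $S^{n+1}$.
\newblock {\em Math. Res. Lett.} {\bf 11} (2004), 493--518.

\bibitem{Bryant}
R.L.~Bryant.
\newblock Ricci flow solitons in dimension three with SO(3)-symmetries.
\newblock Unpublished note, Duke University, 2005.

\bibitem{CFMP}
C.G.~Callan, D.~Friedan, E.J.~Martinec, M.J.~Perry.
\newblock Strings in background fields.
\newblock {\em Nuclear Phys.~B} {\bf 262} (1985), 593--609.

\bibitem{Cho}
O.~Chodosh.
\newblock Expanding Ricci solitons asymptotic to cones.
\newblock arXiv:1303.2983.

\bibitem{CW}
E.~Cochran, M.~Womack.
\newblock Steady generalized Ricci solitons with SO(3) symmetries in dimension three.
\newblock arXiv:2611.26899.

\bibitem{GFS}
M.~Garcia-Fern\'andez, J.~Streets.
\newblock Generalized Ricci Flow.
\newblock {\em AMS University Lecture Series} {\bf 76}, 2021.

\bibitem{Pet}
P.~Petersen.
\newblock Riemannian Geometry, third edition.
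\newblock {\em Graduate Texts in Mathematics} {\bf 171}, Springer, 2016.

\bibitem{PR}
F.~Podest\`a, A.~Raffero.
\newblock Three-dimensional positively curved generalized Ricci solitons with SO(3)-symmetries.
\newblock arXiv:2401.05028.

\end{thebibliography}
\end{document}
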